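\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\title[Domination by products and reducibility]
{Domination by products\\ and reducibility of fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed oriented aspherical manifold is dominated by a direct product if and only if its fundamental group is virtually a product of two infinite groups. Up to a finite central subgroup, this condition is necessary for all rationally essential manifolds. This strengthens the obstructions of Kotschick--L\"oh and of Neofytidis.

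For aspherical targets, the splitting has one Poincar\'e duality factor for each factor of the domain, of the same dimension. Its index divides a power of the degree, and we find the optimal exponent. A map of degree one splits the fundamental group itself. As applications, we determine the aspherical manifolds dominated by products of surfaces, and we show that an aspherical geometric manifold of any dimension is dominated by a product only if it is finitely covered by one.
\end{abstract}

\maketitle

\section{Introduction}

A closed oriented manifold $X$ {\em dominates} another one, $M$, of the same dimension, if some map $X\longrightarrow M$ has non-zero degree. Gromov proposed to use this relation to compare manifolds, and he expected many manifolds with large fundamental groups not to be dominated by direct products, in particular by products of surfaces~\cite{Gromov:bounded,Gromov:metric}. Whether an aspherical manifold is dominated by a product depends only on its fundamental group. The problem is to identify the group-theoretic condition.

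One necessary and one sufficient condition are known. Kotschick and L\"oh~\cite{KL} showed that if $M$ is rationally essential (for instance aspherical) and dominated by a product, then $\pi_1(M)$ is {\em presentable by products}: two infinite commuting subgroups generate a subgroup of finite index. This obstruction applies to many groups~\cite{KL2,HK}, but never to a group with infinite center. Neofytidis~\cite[Theorem A]{Neo} showed that an aspherical manifold is dominated by a product whenever its fundamental group is {\em reducible}, that is, has a finite index subgroup which is a direct product of two infinite groups.

Several cases between these two conditions have been decided. Dimension three was settled by Kotschick and Neofytidis~\cite{KN}. In~\cite{Neo}, a group is called {\em infinite-index presentable by products} (IIPP) if the two commuting subgroups above can both be taken of infinite index. The main non-domination theorem of that paper~\cite[Theorem B]{Neo} states that an aspherical manifold $M$ is not dominated by a product provided that
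\begin{itemize}
\item[(i)] $M$ is a circle bundle over a closed oriented aspherical manifold,
\item[(ii)] all finite index subgroups of $\pi_1(M)$ have infinite cyclic center, and
\item[(iii)] $\pi_1(M)$ is not IIPP.
\end{itemize}
The same paper treats circle bundles whose base group is not presentable by products, geometric $4$-manifolds, and one irreducible IIPP group, the $5$-dimensional Heisenberg group. In dimension four, Hillman~\cite{Hillman} gives splitting statements for manifolds dominated by $N^3\times S^1$ or $\Sigma\times T^2$, and for surface bundles dominated by products of surfaces.

\subsection{Summary of results}

We close the gap by showing that reducibility is necessary (Theorem~\ref{thmA}). Thus (i) and (ii) can be deleted, and (iii) can be weakened to irreducibility, which is the weakest possible hypothesis. The argument applies to all rationally essential manifolds. For aspherical targets we also determine the dimensions of the factors and bound the index of the splitting in terms of the degree (Theorems~\ref{thmB}, \ref{thmC} and~\ref{thmD}). Finally, we extend the classification of~\cite{Neo} for geometric $4$-manifolds to all higher dimensions (Theorem~\ref{thmE}).

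Unless we say otherwise, manifolds are closed, connected and oriented, and a product has at least two factors, all of positive dimension.

\subsection{Main theorems}

An $n$-manifold $M$ is {\em rationally essential} if its fundamental class has non-zero image in $H_n(\pi_1(M);\Q)$.

\begin{thmx}\label{thmA}
Let $M$ be a rationally essential manifold that is dominated by a product. Then $\pi_1(M)$ contains two infinite, element-wise commuting subgroups which have finite intersection and generate a subgroup of finite index. If $\pi_1(M)$ is virtually torsion-free or residually finite, then it is reducible.

In particular, an aspherical manifold is dominated by a product if and only if its fundamental group is reducible.
\end{thmx}

The finiteness of the intersection is what is new in comparison with~\cite{KL}. The images of the fundamental groups of the two factors need not have this property, and they will be replaced by other subgroups.

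For aspherical targets, the splitting reflects the given product. Note that a map from an $m$-manifold to the classifying space $BG$ of an orientable Poincar\'e duality group of dimension $m$ (a $PD_m$-group) has a degree, well defined up to sign.

\begin{thmx}\label{thmB}
Let $M$ be aspherical, let $f\colon X_1\times\cdots\times X_r\longrightarrow M$ have degree $d\neq0$, and put $n_i=\dim X_i$. Let $\ell$ be the rank of the center of the image of $\pi_1(f)$. Then $\pi_1(M)$ has a subgroup $G_1\times\cdots\times G_r$ of finite index such that
\begin{itemize}
\item[(1)] $G_i$ is an orientable $PD_{n_i}$-group contained in the image of $\pi_1(X_i)$;
\item[(2)] a finite cover of $X_i$ maps to $BG_i$ with non-zero degree;
\item[(3)] the index of $G_1\times\cdots\times G_r$ divides $d^{\max\{1,\ell\}}$.
\end{itemize}
\end{thmx}

The rank of an Abelian group $A$ means $\dim(A\otimes\Q)$, so $\ell\leq\dim M$; we do not assume that the center is finitely generated. Conversely, a finite index subgroup satisfying (1) and (2) clearly yields a dominant map from a finite cover of $X_1\times\cdots\times X_r$ to $M$. In degree one, no covers are needed on either side.

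\begin{thmx}\label{thmC}
An aspherical manifold $M$ admits a map of degree $\pm1$ from a given product $X_1\times\cdots\times X_r$ if and only if $\pi_1(M)\cong G_1\times\cdots\times G_r$, where each $G_i$ is an orientable Poincar\'e duality group of dimension $\dim X_i$ and $X_i$ maps to $BG_i$ with degree $\pm1$.
\end{thmx}

One might expect the index in Theorem~\ref{thmB} to be at most $|d|$. In fact the exponent cannot be lowered.

\begin{thmx}\label{thmD}
For all $d\geq2$ and $\ell\geq1$ there are an aspherical manifold $M$, a $4$-manifold $X$ and a map $X\times(S^1)^\ell\longrightarrow M$ of degree $d$ with the following properties. Every finite index subgroup of $\pi_1(M)$ has center of rank $\ell$, and every finite index subgroup of the form $G\times\Z^\ell$ has index at least $d^\ell$.
\end{thmx}

\subsection{Examples and applications}

\begin{ex}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group with cyclic center. Its finite index subgroups also have cyclic center, so $\Gamma$ is irreducible. By Theorem~\ref{thmA}, no rationally essential manifold with fundamental group $\Gamma$ is dominated by a product. This covers all the Heisenberg groups $H_{2m+1}$. For $m\geq2$ these are IIPP, and hence outside the scope of both earlier obstructions. The aspherical manifold with group $H_5$ is the example treated directly in~\cite[Section 8]{Neo}.
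\end{ex}

The only $PD_1$-group is $\Z$, and $PD_2$-groups are surface groups~\cite{EM,EL}. Theorems~\ref{thmB} and~\ref{thmC} therefore answer Gromov's question about products of surfaces for all aspherical targets.

\begin{cor}
An aspherical manifold $M$ is dominated by a product of $s$ surfaces and $t$ circles if and only if a finite cover of $M$ is homotopy equivalent to such a product. It admits a map of degree $\pm1$ from such a product if and only if it is itself homotopy equivalent to one.
\end{cor}

Call a manifold {\em geometric} if it is a quotient of a simply connected homogeneous Riemannian manifold by a discrete group of isometries acting freely. In dimensions three and four, aspherical manifolds with a Thurston geometry are dominated by products only if they are finitely covered by products; see~\cite{KN} and~\cite[Theorem F]{Neo}. Those proofs go through the list of geometries. No list is needed for the remaining dimensions.

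\begin{thmx}\label{thmE}
An aspherical geometric manifold of dimension at least five is dominated by a product of manifolds of dimensions $n_1,\dots,n_r$ if and only if it has a finite cover homeomorphic to a product of aspherical manifolds of dimensions $n_1,\dots,n_r$.
\end{thmx}

\begin{rem}
We leave two questions open. We do not know whether the finite intersection in Theorem~\ref{thmA} can be made trivial for every fundamental group. We also do not decide whether the conclusion of Theorem~\ref{thmE} holds for all aspherical manifolds. Theorem~\ref{thmB} reduces this to the problem of realizing a splitting of the fundamental group topologically, which L\"uck~\cite[Section 6]{Lueck} solves under the Farrell--Jones conjecture and restrictions on the dimensions.
\end{rem}

\section{Background and preliminaries}

\subsection{The central extension associated with a map}\label{s:notation}

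We use the set-up of Kotschick and L\"oh~\cite{KL}. Let $f\colon X_1\times\cdots\times X_r\longrightarrow M$ have degree $d\neq0$, and put $n=\dim M$ and $n_i=\dim X_i$. The image of $\pi_1(f)$ has finite index $e$, and $f$ lifts to a $\pi_1$-surjective map of degree $d/e$ to the corresponding cover. This cover is rationally essential if $M$ is.

Assume now that $f$ is $\pi_1$-surjective. Let $\Gamma=\pi_1(M)$, let $\Gamma_i\subset\Gamma$ be the image of $\pi_1(X_i)$, and let $P=\Gamma_1\times\cdots\times\Gamma_r$. Multiplication gives an exact sequence
\[
1\longrightarrow Z\longrightarrow P\stackrel{\varphi}\longrightarrow\Gamma\longrightarrow1.
\]
Write $\rho_i\colon Z\longrightarrow\Gamma_i$ for the projections, and $\alpha_i\in H_{n_i}(\Gamma_i;\Z)$ and $\mu\in H_n(\Gamma;\Z)$ for the images of $[X_i]$ and $[M]$. The composite of $f$ with $M\longrightarrow B\Gamma$ factors up to homotopy through $B\varphi$, so
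\begin{equation}\label{eq:degree}
\varphi_*(\alpha_1\times\cdots\times\alpha_r)=d\mu .
\end{equation}

\begin{lem}\label{l:central}
Each $\rho_i(Z)$ is central in $\Gamma$. The group $Z$ is central in $P$ and finitely generated.
\end{lem}
\begin{proof}
Let $(z_1,\dots,z_r)\in Z$. The element $z_i$ commutes with $\Gamma_j$ for $j\neq i$. It is a product of elements of those groups, so it commutes with $\Gamma_i$ too. Since $P$ is finitely generated and $\Gamma$ is finitely presented, $Z$ is the normal closure of a finite set. Being central, it is generated by that set.
\end{proof}

\subsection{Evaluation on tori}

Let $G$ be a group and $u\in H^k(G;\Z)$. Pairwise commuting elements $g_1,\dots,g_k$ define a map $T^k\longrightarrow BG$. We write $u(g_1,\dots,g_k)\in\Z$ for the value of the pullback of $u$ on $[T^k]$. For $k=0$ this is the integer $u$. The expression is alternating in the $g_j$. For $G=\Z^m$ it gives the usual identification of $H^*(G;\Z)$ with the algebra $\Lambda^*\Hom(G,\Z)$ of alternating forms.

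\begin{lem}\label{l:hom}
If $k\geq1$ and $z_2,\dots,z_k$ are central in $G$, then $g\mapsto u(g,z_2,\dots,z_k)$ is a homomorphism $G\longrightarrow\Z$.
\end{lem}
\begin{proof}
Multiplication by powers of the $z_j$ defines a homomorphism $\nu\colon G\times\Z^{k-1}\longrightarrow G$. We have $u(g,z_2,\dots,z_k)=\langle\nu^*u,[g]\times[T^{k-1}]\rangle$, which is additive in $[g]\in H_1(G;\Z)$.
\end{proof}

We shall use such homomorphisms to split off central subgroups. The principle that central elements detected in first homology split off virtually goes back to Conner and Raymond's work on homologically injective torus actions~\cite{CR}; see~\cite{Gottlieb2,Oprea} for homotopy-theoretic versions.

\subsection{Poincar\'e duality groups}

We need three standard facts; see~\cite[Section 9]{Bieri} and~\cite[Section 6]{Lueck}. A finite index subgroup of an orientable $PD_n$-group is an orientable $PD_n$-group. An extension of Poincar\'e duality groups is a Poincar\'e duality group, and the dimensions add. A direct factor of an orientable Poincar\'e duality group is an orientable Poincar\'e duality group. We denote the fundamental class of $G$ by $[G]$.

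\begin{lem}\label{l:fiber}
Let $\pi\colon E\longrightarrow G$ be a surjection onto an orientable $PD_m$-group, whose kernel $C$ is central and free Abelian with basis $z_1,\dots,z_k$. Then $E$ is an orientable $PD_{m+k}$-group, and for all $u\in H^k(E;\Z)$,
\[
\pi_*(u\frown[E])=\pm u(z_1,\dots,z_k)\,[G].
\]
\end{lem}
\begin{proof}
In the Lyndon--Hochschild--Serre spectral sequence, no non-zero differential enters or leaves the corner $(m,k)$. Hence $H^{m+k}(E;\Z)\cong H^m(G;\Z)\otimes H^k(C;\Z)\cong\Z$, and $E$ is orientable. Let $w$ generate $H^m(G;\Z)$. By multiplicativity, $\pi^*w\smile u$ corresponds to $\pm w\otimes u|_C$. Thus
\[
\langle w,\pi_*(u\frown[E])\rangle=\pm\langle\pi^*w\smile u,[E]\rangle=\pm u(z_1,\dots,z_k).\qedhere
\]
\end{proof}

\section{Rationally essential targets (proof of Theorem~\ref{thmA})}

We use the homology of $M$ in degree two to produce a splitting, and in degree $n-1$ to show that both factors are infinite. In this section (co)homology has rational coefficients.

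\begin{lem}\label{l:H2}
In the setting of Section~\ref{s:notation}, the map $Z\otimes\Q\longrightarrow H_1(P)$ is injective.
\end{lem}
\begin{proof}
The map $H_2(X_1\times\cdots\times X_r)\longrightarrow H_2(M)$ is onto because $d\neq0$, and $H_2(M)\longrightarrow H_2(\Gamma)$ is onto by Hopf's theorem. Their composite factors through $\varphi_*$, which is therefore onto in degree two. Now apply the five-term exact sequence
\[
H_2(P)\stackrel{\varphi_*}\longrightarrow H_2(\Gamma)\longrightarrow Z\otimes\Q\longrightarrow H_1(P)\longrightarrow H_1(\Gamma)\longrightarrow0.\qedhere
\]
\end{proof}

The next statement takes the place of the factorization lemmas for circle bundles in~\cite{KN,Neo}.

\begin{prop}\label{p:central}
Let $M$ be rationally essential and let $g\colon Y_1\times Y_2\longrightarrow M$ have non-zero degree, where $m=\dim Y_1>0$. If the image $C$ of $\pi_1(Y_1)$ is central in $\Gamma=\pi_1(M)$, then some homomorphism $\Gamma\longrightarrow\Z$ is non-trivial on $C$.
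\end{prop}
\begin{proof}
The multiplication $\nu\colon C\times\Gamma\longrightarrow\Gamma$ makes $H_*(\Gamma)$ a module over the Pontryagin algebra $H_*(C)=\Lambda^*(C\otimes\Q)$. Let $\mathfrak m\subset H_*(C)$ be the ideal of elements of positive degree. It is nilpotent, since $C$ is finitely generated.

Suppose the conclusion fails. As $\Gamma$ is finitely generated, every $b\in H^1(\Gamma)$ then vanishes on $C$, so $\nu^*b=1\times b$. It follows that $b\frown(\eta\cdot x)=\pm\eta\cdot(b\frown x)$ for homogeneous $\eta\in H_*(C)$ and $x\in H_*(\Gamma)$. Thus cap product with $b$ preserves each subspace $\mathfrak m^sH_*(\Gamma)$.

Let $\xi\in H_m(C)$, $\beta\in H_{n-m}(\Gamma)$ and $\mu\in H_n(\Gamma)$ be the images of $[Y_1]$, $[Y_2]$ and $[M]$, so that $\xi\cdot\beta=\deg(g)\mu$. Choose a basis $(c_j)$ of $H_1(C)$, with dual basis $(a_j)$ of $H^1(C)$. Cap product with $a_j$ is contraction in the exterior algebra, so Euler's identity gives
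\[
\sum_j c_j\cdot(a_j\frown\xi)=\pm m\xi .
\]
By naturality, $a_j\frown\xi$ comes from $H_{m-1}(Y_1)$. Hence $(a_j\frown\xi)\cdot\beta$ lies in the image of
\[
H_{n-1}(Y_1\times Y_2)\longrightarrow H_{n-1}(M)\longrightarrow H_{n-1}(\Gamma).
\]
By Poincar\'e duality in $M$ and the isomorphism $H^1(\Gamma)\cong H^1(M)$, this class equals $b_j\frown\mu$ for some $b_j\in H^1(\Gamma)$. Multiplying Euler's identity by $\beta$, we obtain
\[
\pm m\deg(g)\,\mu=\sum_jc_j\cdot(b_j\frown\mu).
\]
So $\mu\in\mathfrak m^sH_*(\Gamma)$ implies $\mu\in\mathfrak m^{s+1}H_*(\Gamma)$. Starting from $s=0$ we conclude that $\mu=0$, contrary to rational essentialness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may assume that $f\colon X_1\times X_2\longrightarrow M$ is $\pi_1$-surjective, and we use the notation of Section~\ref{s:notation}.

Suppose first that $h(z)\neq0$ for some homomorphism $h\colon\Gamma\longrightarrow\Z$ and some central $z\in\Gamma$. Put $G_1=\ker h$ and $G_2=\langle z\rangle$. Then $G_1\times G_2$ is a finite index subgroup of $\Gamma$. If $G_1$ were finite, $\Gamma$ would be virtually cyclic and $H_n(\Gamma)$ would vanish, since $n\geq2$. So $\Gamma$ is reducible in this case.

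Suppose now that every homomorphism $\Gamma\longrightarrow\Z$ vanishes on the center. By Lemma~\ref{l:H2}, the restrictions to $Z$ of the homomorphisms of the form $P\longrightarrow\Gamma_i\longrightarrow\Z$, $i=1,2$, span $\Hom(Z,\Q)$. Select a basis among them. This gives homomorphisms $h_i\colon\Gamma_i\longrightarrow\Z^{k_i}$ such that the restriction to $Z$ of
\[
h=h_1\times h_2\colon P\longrightarrow\Z^{k_1+k_2}
\]
has finite kernel and finite cokernel. Put $G_i=\ker h_i$. These subgroups commute, their intersection in $\Gamma$ is isomorphic to the finite group $Z\cap\ker h$, and
\[
[\Gamma:G_1G_2]=[P:Z\cdot\ker h]=[h(P):h(Z)]<\infty .
\]
Assume that $G_1$ is finite. Since $h_1(\rho_1(Z))$ has finite index in $\Z^{k_1}$, the subgroup $\rho_1(Z)$ has finite index in $\Gamma_1$. So there is a finite cover $Y_1\longrightarrow X_1$ whose fundamental group maps onto $\rho_1(Z)$, a central subgroup of $\Gamma$. Proposition~\ref{p:central}, applied to $Y_1\times X_2\longrightarrow M$, contradicts our assumption on the center. Hence $G_1$ is infinite, and by symmetry so is $G_2$.

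If $\Gamma$ is virtually torsion-free or residually finite, choose a finite index subgroup $\Gamma'$ that meets $G_1\cap G_2$ trivially. Then $(G_1\cap\Gamma')\times(G_2\cap\Gamma')$ is a finite index subgroup of $\Gamma$, and $\Gamma$ is reducible. This applies to aspherical manifolds, whose groups are torsion-free. For those, the converse is~\cite[Theorem A]{Neo}.
\end{proof}

\section{Dimensions of the factors and the index\\ (proof of Theorem~\ref{thmB})}

\subsection{The degree as a wedge product}\label{s:wedge}

Let $M$ be aspherical and $f$ be $\pi_1$-surjective. Then $P$ is torsion-free, so $Z$ is free Abelian by Lemma~\ref{l:central}, with a basis $z_1,\dots,z_k$. By Lemma~\ref{l:fiber}, $P$ is an orientable $PD_{n+k}$-group. Its direct factors $\Gamma_i$ are therefore orientable Poincar\'e duality groups. Write their dimensions as $n_i+k_i$. Then $k_1+\dots+k_r=k$, and $k_i\geq0$ because $\alpha_i\neq0$ by~\eqref{eq:degree}.

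Define $u_i\in H^{k_i}(\Gamma_i;\Z)$ by $u_i\frown[\Gamma_i]=\alpha_i$, and put
\[
u=u_1\times\cdots\times u_r\in H^k(P;\Z),\qquad L=\Hom(Z,\Z),\qquad \omega_i=\rho_i^*u_i\in\Lambda^{k_i}L .
\]
We have $u\frown[P]=\pm\alpha_1\times\cdots\times\alpha_r$. Identifying $\Lambda^kL$ with $\Z$, we obtain from \eqref{eq:degree} and Lemma~\ref{l:fiber} that
\begin{equation}\label{eq:wedge}
\omega_1\wedge\cdots\wedge\omega_r=\pm u(z_1,\dots,z_k)=\pm d .
\end{equation}
Let $A_i\subset L$ be the image of $\rho_i^*\colon\Hom(\Gamma_i,\Z)\longrightarrow L$. When $k_i\geq1$, Lemma~\ref{l:hom} shows that
\begin{equation}\label{eq:contraction}
\omega_i(\,\cdot\,,y_2,\dots,y_{k_i})\in A_i\qquad\text{for all }y_2,\dots,y_{k_i}\in Z .
\end{equation}

\subsection{Linear algebra over the integers}

The forms $\omega_i$ need not be decomposable. We now replace them by wedge products of elements of $A_i$, at the cost of raising $d$ to a power.

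\begin{lem}\label{l:ideal}
Let $V_1,\dots,V_m$ be finitely generated free Abelian groups, $m\geq1$. The values of a multilinear map $\Phi\colon V_1\times\cdots\times V_m\longrightarrow\Z$ form an ideal.
\end{lem}
\begin{proof}
The set of values is closed under multiplication by integers, so it suffices to show that their greatest common divisor $g$ is attained. This is clear for $m=1$ or $\Phi=0$. Otherwise regard $\Phi$ as a homomorphism from $V_1$ to the free Abelian group of multilinear forms on $V_2\times\cdots\times V_m$. Its first elementary divisor is $g$. By the Smith normal form there is $v_1\in V_1$ such that the coefficients of $\Phi(v_1,\cdot,\dots,\cdot)$ have greatest common divisor $g$. Now use induction.
\end{proof}

\begin{lem}\label{l:forms}
Let $\kappa=\max\{1,k_1,\dots,k_r\}$. There are elements $a_{i1},\dots,a_{ik_i}\in A_i$, $i=1,\dots,r$, which together generate a subgroup of index $|d|^\kappa$ in $L$.
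\end{lem}
\begin{proof}
If $k=0$, then $L=0$, and the statement is to be read as the trivial one that the index $1$ divides $d^\kappa$; only this divisibility is used below. Let $k\geq1$. As the $a_{it}$ range over the $A_i$, the integers $\bigwedge_{i,t}a_{it}\in\Lambda^kL=\Z$ form an ideal $J$, by Lemma~\ref{l:ideal}. We must show that $d^\kappa\in J$.

For each $i$, choose a basis $e_{i1},\dots,e_{ik}$ of $L$ such that $A_i=\bigoplus_ts_{it}\Z e_{it}$, with integers $s_{it}\geq0$. Expand $\omega_i=\sum_I\lambda_{iI}e_{iI}$, where $I$ runs over the $k_i$-element subsets of $\{1,\dots,k\}$ and $e_{iI}=\bigwedge_{t\in I}e_{it}$. Let $t\in I$. Contracting $\omega_i$ with the dual basis vectors indexed by $I\setminus\{t\}$ gives an element of $A_i$, by~\eqref{eq:contraction}, whose $e_{it}$-coordinate is $\pm\lambda_{iI}$. Therefore
\[
\lambda_{iI}e_{it}\in A_i\qquad\text{for all }t\in I .
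\]
By~\eqref{eq:wedge}, $\pm d$ is a sum of non-zero integers of the form
\[
\tau=\lambda_{1I_1}\cdots\lambda_{rI_r}\,\delta,\qquad\delta=e_{1I_1}\wedge\cdots\wedge e_{rI_r}.
\]
For such a term, the elements $\lambda_{iI_i}e_{it}$ with $t\in I_i$ show that $\lambda_{1I_1}^{k_1}\cdots\lambda_{rI_r}^{k_r}\delta\in J$. This integer divides $\tau^\kappa$, so $\tau^\kappa\in J$. Hence $J$ contains $\gcd_\tau(\tau^\kappa)=(\gcd_\tau\tau)^\kappa$, which divides $d^\kappa$.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $e$ divides $d$ and $j\geq1$, then $e(d/e)^j$ divides $d^j$. So we may assume that $f$ is $\pi_1$-surjective.

Take the $a_{it}$ of Lemma~\ref{l:forms} and choose $h_i\colon\Gamma_i\longrightarrow\Z^{k_i}$ with $h_i\circ\rho_i=(a_{i1},\dots,a_{ik_i})$. Put $G_i=\ker h_i$ and $h=h_1\times\cdots\times h_r\colon P\longrightarrow\Z^k$. Then $h|_Z$ is injective and $[\Z^k:h(Z)]$ divides $d^\kappa$. Consequently $\varphi$ embeds $\ker h=G_1\times\cdots\times G_r$ in $\Gamma$, and the index $[h(P):h(Z)]$ of the image divides $d^\kappa$. As a direct factor of a finite index subgroup of $\Gamma$, each $G_i$ is an orientable Poincar\'e duality group.

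Fix $i$. The forms $\omega_i$ and $a_{i1}\wedge\cdots\wedge a_{ik_i}$ are non-zero polynomial functions on $Z^{k_i}$, so there is a point $(y_1,\dots,y_{k_i})$ where neither vanishes. Let $C_i\subset\Gamma_i$ be generated by the elements $\rho_i(y_t)$. Their images under $h_i$ are linearly independent. Thus they form a basis of $C_i\cong\Z^{k_i}$, and $\Gamma_i'=G_i\times C_i$ is a finite index subgroup of $\Gamma_i$. Since $\Gamma_i$ has dimension $n_i+k_i$, the group $G_i$ has dimension $n_i$. This proves (1). Since $C_i$ is central in $\Gamma$, we have $k_i\leq\ell$. So $\kappa\leq\max\{1,\ell\}$, which proves (3).

Let $X_i'\longrightarrow X_i$ be the pullback of the covering $B\Gamma_i'\longrightarrow B\Gamma_i$. It is connected, because $\pi_1(X_i)$ surjects onto $\Gamma_i$. The image of $[X_i']$ in $H_{n_i}(\Gamma_i';\Z)$ is the transfer of $\alpha_i$, namely $u_i|_{\Gamma_i'}\frown[\Gamma_i']$. By Lemma~\ref{l:fiber}, the composite $X_i'\longrightarrow B\Gamma_i'\longrightarrow BG_i$ has degree $\pm\omega_i(y_1,\dots,y_{k_i})\neq0$. This proves (2).
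\end{proof}

\section{Maps of degree one (proof of Theorem~\ref{thmC})}

For $d=\pm1$, Theorem~\ref{thmB} already splits $\pi_1(M)$. To obtain maps of degree $\pm1$ on the factors we shall cancel $\Z^k$ from two decompositions of $P$. Such cancellation fails for general groups~\cite{Hirshon}, but here the class $u$ makes it possible. We start with a form of the known classification of generating tuples of Abelian groups up to Nielsen equivalence (compare~\cite{DG}), and include the proof.

\begin{lem}\label{l:Nielsen}
Let $k\geq1$, let $R\subset\Z^k$ be a subgroup, and let $N\geq0$ be the greatest common divisor of all coordinates of elements of $R$. Suppose that $x_1,\dots,x_k\in\Z^k$ generate $\Z^k/R$ and that $\det(x_1,\dots,x_k)\equiv\pm1\pmod N$. Then $\Z^k$ has a basis $x_1',\dots,x_k'$ with $x_j'-x_j\in R$ for all $j$.
\end{lem}
\begin{proof}
Choose a basis $(e_t)$ with $R=\bigoplus_ts_t\Z e_t$ and $N=s_1\mid s_2\mid\cdots\mid s_k$, where zeros are allowed. Neither the hypotheses nor the conclusion change if we add to some $x_j$ an element of $R$ or a multiple of another $x_l$. We use only these moves.

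Suppose that $x_l=e_l$ for $l>t$ and that $x_1,\dots,x_t$ lie in the span of $e_1,\dots,e_t$, as is the case for $t=k$. Then $x_1,\dots,x_t$ generate $F_t=\bigoplus_{l\leq t}\Z/s_l$. Let $t\geq2$. The Euclidean algorithm brings their $t$-th coordinates to $(g,0,\dots,0)$, where $g$ is a unit modulo $s_t$. Further moves bring them to $(g,0,\dots,0,1)$ and then to $(0,\dots,0,1)$. When an element of $F_{t-1}$ is written in terms of $x_1,\dots,x_t$, the coefficient of $x_t$ is now a multiple of $s_t$, and $s_t$ annihilates $F_t$. So $x_1,\dots,x_{t-1}$ generate $F_{t-1}$, and we can use them to arrange $x_t=e_t$.

By descending induction we reach $(ce_1,e_2,\dots,e_k)$ for some $c\in\Z$. The determinant condition gives $c\equiv\pm1\pmod{s_1}$, so one more move yields a basis.
\end{proof}

\begin{prop}\label{p:cancel}
Let $E$ be a group and $v\in H^k(E;\Z)$. Let $z_1,\dots,z_k$ and $w_1,\dots,w_k$ be central elements with $|v(z_1,\dots,z_k)|=|v(w_1,\dots,w_k)|=1$. Then each of the two tuples is a basis of a free Abelian subgroup, and
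\[
E/\langle z_1,\dots,z_k\rangle\cong E/\langle w_1,\dots,w_k\rangle .
\]
\end{prop}
\begin{proof}
We may assume that $k\geq1$ and, inverting $z_1$ or $w_1$ if necessary, that both values are $1$. By Lemma~\ref{l:hom}, $p_j(g)=v(z_1,\dots,z_{j-1},g,z_{j+1},\dots,z_k)$ defines homomorphisms $E\longrightarrow\Z$ with $p_j(z_l)=\delta_{jl}$. In the same way we find homomorphisms $q_j$ with $q_j(w_l)=\delta_{jl}$. This proves the first claim.

Let $K\subset\Hom(E,\Z)$ consist of the homomorphisms vanishing on all $z_l$. Then
\[
\Hom(E,\Z)=K\oplus\Z p_1\oplus\cdots\oplus\Z p_k .
\]
The map $\varepsilon\colon\Hom(E,\Z)\longrightarrow\Z^k$, $b\mapsto(b(w_1),\dots,b(w_k))$, is onto because of the $q_j$. Put $R=\varepsilon(K)$ and $x_j=\varepsilon(p_j)$, so that the $x_j$ generate $\Z^k/R$. Define $N$ as in Lemma~\ref{l:Nielsen}.

Write $w_l=y_l\prod_jz_j^{p_j(w_l)}$. The element $y_l$ is central, it is killed by every $p_j$, and $b(y_l)=b(w_l)\in N\Z$ for $b\in K$. So every homomorphism $E\longrightarrow\Z$ sends $y_l$ into $N\Z$. Expand $v(w_1,\dots,w_k)$ multilinearly. By Lemma~\ref{l:hom}, every term that involves some $y_l$ lies in $N\Z$. The remaining terms give
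\[
1=v(w_1,\dots,w_k)\equiv\det\bigl(p_j(w_l)\bigr)\,v(z_1,\dots,z_k)=\det(x_1,\dots,x_k)\pmod N .
\]
By Lemma~\ref{l:Nielsen} there are $b_j\in K$ such that the vectors $\varepsilon(p_j+b_j)$ form a basis of $\Z^k$. The homomorphism $(p_1+b_1,\dots,p_k+b_k)\colon E\longrightarrow\Z^k$ then maps both central subgroups isomorphically onto $\Z^k$. Its kernel is a direct complement to each of them, and so is isomorphic to both quotients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For the ``if'' direction, take the product of the maps $X_i\longrightarrow BG_i$.

Conversely, a map of degree $\pm1$ is $\pi_1$-surjective, so Section~\ref{s:wedge} applies. By~\eqref{eq:wedge}, the values of each $\omega_i$ have greatest common divisor one. Lemma~\ref{l:ideal} provides $w_{i1},\dots,w_{ik_i}\in\rho_i(Z)$ with $u_i(w_{i1},\dots,w_{ik_i})=\pm1$; when $k_i=0$ we simply have $u_i=\pm1$. Let $C_i\subset\Gamma_i$ be the central subgroup generated by these elements, and put $G_i=\Gamma_i/C_i$.

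Regard $w_{it}$ as an element of the $i$-th factor of $P$. The class $u=u_1\times\cdots\times u_r$ takes the value $\pm1$ on the resulting $k$-tuple, and also on $(z_1,\dots,z_k)$ by~\eqref{eq:wedge}. Proposition~\ref{p:cancel} gives $C_i\cong\Z^{k_i}$ and
\[
\Gamma\cong P/Z\cong P/(C_1\times\cdots\times C_r)=G_1\times\cdots\times G_r .
\]
In particular, the $G_i$ are orientable Poincar\'e duality groups. By Lemma~\ref{l:fiber}, applied to $\Gamma_i\longrightarrow G_i$, the group $G_i$ has dimension $n_i$, and $X_i\longrightarrow B\Gamma_i\longrightarrow BG_i$ has degree $\pm u_i(w_{i1},\dots,w_{ik_i})=\pm1$.
\end{proof}

\section{Optimality of the exponent (proof of Theorem~\ref{thmD})}

Our examples are principal torus bundles pulled back from a $2$-complex whose group has property (T). The low dimension keeps the degree small, and property (T) forces the index to be large.

\subsection{The base}

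Applied to the finite group $(\Z/d)^\ell$, the construction of Ollivier and Wise~\cite[Theorem 1.1]{OW} gives a surjection $\theta\colon H\longrightarrow(\Z/d)^\ell$ whose kernel has property (T), where $H$ has a finite graphical $\frac16$ small cancellation presentation. Such a group is the fundamental group of a finite aspherical $2$-complex~\cite{Ollivier}. Also $H$ has property (T), so its finite index subgroups have finite Abelianization.

\begin{lem}\label{l:base}
There is an aspherical $4$-manifold $B$ such that $Q=\pi_1(B)$ retracts onto $H$ and every finite index subgroup of $Q$ has trivial center.
\end{lem}
\begin{proof}
Let $Y$ be a compact orientable smooth $4$-dimensional handlebody homotopy equivalent to the $2$-complex. Since $b_1(H)=0$, we have $\chi(Y)\geq1$. Triangulate $\partial Y$ with $g_0$ vertices and $g_3$ tetrahedra. Every vertex lies in at least four tetrahedra, so $g_0\leq g_3$. Let $f_j$ be the number of $j$-simplices of the barycentric subdivision, which is a flag complex. Then $f_3=24g_3$ and $f_0=2g_0+4g_3$, whence $f_3\geq4f_0$. Moreover $f_2=2f_3$ and $f_1=f_0+f_3$.

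Davis's reflection group trick~\cite[Section 11.1]{Davis} glues $2^{f_0}$ copies of $Y$ along the cells dual to the vertices of this flag complex. The result is a closed orientable aspherical manifold $B$ that retracts onto $Y$. A cell dual to a $j$-simplex has dimension $3-j$ and is shared by $2^{j+1}$ copies. Hence
\[
2^{-f_0}\chi(B)=\chi(Y)-\frac{f_0}2+\frac{f_1}4-\frac{f_2}8+\frac{f_3}{16}=\chi(Y)+\frac{f_3-4f_0}{16}>0 .
\]
All finite covers of $B$ thus have non-zero Euler characteristic. By Gottlieb's theorem~\cite{Gottlieb1}, their fundamental groups have trivial center.
\end{proof}

\subsection{The torus bundle}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Extend $\theta$ to $Q$ by the retraction, and put
\[
\Gamma=\{(q,v)\in Q\times\Z^\ell\mid\theta(q)=v \bmod d\}.
\]
This is a central extension of $Q$ with kernel $Z=1\times d\Z^\ell$. So it is the fundamental group of a principal $T^\ell$-bundle $M\longrightarrow B$, and $M$ is aspherical. By Lemma~\ref{l:base}, the center of a finite index subgroup of $\Gamma$ is its intersection with $Z$, which has rank $\ell$.

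The extension is pulled back from the analogous extension $E$ of $H$. The $\ell$ components of the class of $E$ come from $H^2(\Z/d;\Z)$, so they are annihilated by $d$. By the Leibniz rule, the second differential of the spectral sequence of $E$ vanishes on $d$ times a generator of $H^\ell(Z;\Z)$. The higher differentials vanish, since $H$ has cohomological dimension at most two. So this multiple extends to a class on $E$, which we pull back to $u\in H^\ell(\Gamma;\Z)$.

By Thom's theorem~\cite{Thom}, integral homology classes of degree four are represented by manifolds. Let $g\colon X\longrightarrow M$ represent $u\frown[M]$; after taking connected sums, $X$ is connected. The composite $X\longrightarrow B$ has degree $\pm d$ by Lemma~\ref{l:fiber}. It is covered by the map of principal bundles
\[
X\times T^\ell\longrightarrow M,\qquad(x,t)\mapsto g(x)\cdot t,
\]
which therefore has degree $d$ for a suitable orientation of $X$.

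Now let $G\times C\subset\Gamma$ have finite index, with $C\cong\Z^\ell$. Then $C$ is a finite index subgroup of the torsion-free group $Z$. As $G\cap C=1$, we get $G\cap Z=1$. So $G$ is the graph of a homomorphism $\lambda\colon Q'\longrightarrow\Z^\ell$ lifting $\theta|_{Q'}$, where $Q'\subset Q$ is the image of $G\times C$. Since $Q'\cap H$ has finite Abelianization, $\lambda$ vanishes on it, and hence so does $\theta$. Therefore
\[
[\Gamma:G\times C]\geq[Q:Q']\geq[H:Q'\cap H]\geq d^\ell .\qedhere
\]
\end{proof}

\section{Geometric manifolds in higher dimensions\\ (proof of Theorem~\ref{thmE})}

We combine Theorem~\ref{thmB} with three known results.

\begin{itemize}
\item[(a)] {\em Let $\Gamma$ be a cocompact lattice in a connected Lie group $\mathcal G$. Then $\Gamma$ maps, with virtually polycyclic kernel, onto a cocompact lattice in a connected semisimple Lie group with trivial center and no compact factors (possibly the trivial group).}

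Indeed, let $\mathcal A$ be generated by the radical of $\mathcal G$ and the compact factors of a Levi subgroup. By the theorem of Auslander and Wang, the image of $\Gamma$ in $\mathcal G/\mathcal A$ is a lattice; see~\cite{Geng}. So is its image in the adjoint group of $\mathcal G/\mathcal A$~\cite[Chapter V]{Rag}. The discrete subgroup $\Gamma\cap\mathcal A$ of the connected amenable group $\mathcal A$ is virtually polycyclic~\cite{Milnor}, and the center of $\mathcal G/\mathcal A$ is finitely generated Abelian.

\item[(b)] {\em If a discrete group $Q$ acts smoothly, properly and cocompactly, not necessarily effectively, on a contractible manifold $W$, then every extension of $Q$ with kernel $\Z^m$ acts in the same way on $\R^m\times W$.} This is the Seifert construction of Conner and Raymond; see~\cite{LR}.

\item[(c)] {\em Two closed aspherical manifolds of dimension at least five are homeomorphic if their fundamental groups are isomorphic to the same cocompact lattice in a virtually connected Lie group.} This is the Borel conjecture for these lattices, which follows from the theorem of Bartels, Farrell and L\"uck~\cite{BFL}.
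\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmE}]
A finite covering has non-zero degree, which gives one direction. Suppose that $M$ is dominated by a product with factors of dimensions $n_1,\dots,n_r$. The isometry group of the universal cover of $M$ acts transitively with compact stabilizers, so it has finitely many components. Let $\mathcal G$ be its identity component. Take the groups $G_i$ of Theorem~\ref{thmB} and intersect them with $\mathcal G$. After passing to a finite cover, $\pi_1(M)=G_1\times\cdots\times G_r$ is then a cocompact lattice in $\mathcal G$, and $G_i$ is an orientable $PD_{n_i}$-group.

Let $\Lambda\subset\mathcal S$ be the semisimple lattice given by (a), and let $\Lambda_i$ be the image of $G_i$. By Borel's density theorem, the Zariski closures $\mathcal S_i$ of the $\Lambda_i$ in $\mathcal S$ are normal subgroups that commute with each other and generate $\mathcal S$. Since $\mathcal S$ has trivial center, $\mathcal S=\mathcal S_1\times\cdots\times\mathcal S_r$. Hence $\Lambda_i$ is a cocompact lattice in $\mathcal S_i$, and it acts properly and cocompactly on the associated symmetric space.

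The kernel of $G_i\longrightarrow\Lambda_i$ is virtually polycyclic, so it has a finite characteristic series whose quotients are finite or free Abelian of finite rank. We extend the action along this series, using (b) for the free Abelian quotients and letting the finite ones act trivially. The result is a proper cocompact action of $G_i$ on a contractible manifold. It is free, because $G_i$ is torsion-free. The quotient $M_i$ is a closed aspherical manifold with fundamental group $G_i$, so it is orientable of dimension $n_i$. By (c), $M$ is homeomorphic to $M_1\times\cdots\times M_r$.
\end{proof}

\end{document}
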